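\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\spB}{\mathrm{sp}(\mathrm{Borel})}
\newcommand{\spC}{\mathrm{sp}(\mathrm{closed})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}

\begin{document}

\title{On the number of pieces in a Borel partition of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call an uncountable cardinal a partition size if the real line can be
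partitioned into that many nonempty Borel sets. Both $\aleph_1$ and
$2^{\aleph_0}$ are partition sizes, and so is the supremum of
countably many partition sizes. Brian found one more restriction under
the assumption that $0^\dagger$ does not exist: if a partition size
has countable cofinality, its successor is also a partition size. He
left open whether ZFC proves this. We show, using large cardinals, that
it does not. There may be a partition into $\aleph_\omega$ compact sets
and none into $\aleph_{\omega+1}$ Borel sets. In fact, when the
continuum is below $\aleph_{\omega_1}$, the elementary restrictions are
the only ones. Given a supercompact cardinal and a countable set $A$ of
nonzero countable ordinals, the partition sizes can be forced to be
exactly the $\aleph_\alpha$, $\alpha\in A$, if and only if $A$ contains
$1$, is closed under suprema, and has a successor ordinal as its
largest element.
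\end{abstract}

\section{Introduction}

This paper concerns partitions of the reals into uncountably many
nonempty Borel sets. We write $\spB$ for the set of cardinalities of
such partitions, and $\spC$ when the pieces are required to be closed.
All uncountable Polish spaces are Borel isomorphic, so we work in
$2^\omega$. The outcome will be a complete list of the sets that
$\spB$ can be when the continuum is smaller than $\aleph_{\omega_1}$.

The singletons form a partition of size $2^{\aleph_0}$, and there is
always one of size $\aleph_1$ \cite{Hau}. Countably many partitions can
be placed side by side, so $\spB$ is closed under countable suprema
(Lemma~\ref{zfc}).

Which cardinals between $\aleph_1$ and $2^{\aleph_0}$ can occur? Miller
showed that none does after adding many Cohen reals to a model of CH
\cite{Mil89}. Brian and Miller obtained intermediate values \cite{BM}.
Brian \cite{Br1} then showed how to force the spectrum to be a
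prescribed set $C$ over a model of GCH, and Fischer and Schembecker
\cite{FS} removed his bound on the size of $C$ when $\aleph_1\in C$.
Besides conditions known to be necessary, both results require:
\begin{equation}\label{succ}
\text{if $\mu\in C$ has countable cofinality, then $\mu^+\in C$.}
\end{equation}
For the analogous problem about maximal almost disjoint families, such
a requirement turned out to be dispensable \cite{SS}. For Borel
partitions, however, Brian proved that $\spB$ satisfies (\ref{succ})
whenever $0^\dagger$ does not exist \cite{Br2}. Whether (\ref{succ})
is a theorem of ZFC remained open.

We show that it is not. For instance, $\spB$ can be
$\{\aleph_1,\aleph_\omega,\aleph_{\omega+2}\}$, and it can consist of
all uncountable cardinals up to $\aleph_{\omega+2}$ except
$\aleph_{\omega+1}$. More generally, suppose there is a supercompact
cardinal and $A$ is a countable set of nonzero countable ordinals. Then
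$\spB=\{\aleph_\alpha:\alpha\in A\}$ holds in some forcing extension
exactly when $1\in A$, the set $A$ is closed under suprema, and
$\max A$ is a successor (Conclusion~\ref{char}).

The method comes from Shelah and V\"ais\"anen \cite{SV}, who
prescribed the numbers of classes of $\Sigma^1_1$-equivalence relations
over $H(\kappa)$. For each desired cardinal they add a generic tree
whose branches carry that many labels. Permuting the labels gives
automorphisms of the forcing. Up to these automorphisms there are few
names, and the relation between two isomorphic names is governed by the
labels they share. Isomorphism of names was used earlier for spectra of
sets of reals by Miller \cite{Mil89} and Blass \cite{Bla}, and it
underlies \cite{Br1,FS}. The argument of \cite{SV} assumes the singular
cardinal hypothesis. We use the same scheme in the range where that
hypothesis fails.

Section~\ref{forcing} introduces the forcing. It adds one block of
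labelled Cohen reals for every desired cardinal, and then completes
each block to a partition with a small number of compact sets. The
completion uses a version of Miller's forcing \cite{Mil80}, iterated as
in \cite{Br1}. It treats all labels of a block alike, so permutations of
a block still give automorphisms. Section~\ref{basic} collects the
facts about partitions and cardinal arithmetic that we need.

The theorem is stated and proved in Section~\ref{main}. Suppose there
is a partition of an unwanted size $\nu$, and name one point in each
piece. We look for a new copy of one of these names which no piece can
tell apart from the point chosen in some other piece. Such a copy
cannot lie in any piece. Usually one finds it from a $\Delta$-system,
by putting unused labels outside the root (Subsection~\ref{one}). This
is impossible when, say, $\aleph_{\omega+1}$ names draw their labels
from a block of size $\aleph_\omega$. There may then be no
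$\Delta$-system of size $\nu$ and no unused label. In
Subsection~\ref{two} we replace the root by a tree of roots of height
$\omega$. When the singular cardinal hypothesis fails, this tree has a
branch which eventually avoids the labels of each piece, and the branch
gives the copy.

Section~\ref{remarks} describes what else the proof gives and what it
leaves open.

\section{Adding partitions into compact sets}\label{forcing}

We write $q\le p$ when $q$ is the stronger condition. For
$t\in 2^{<\omega}$, let $[t]$ be the set of members of $2^\omega$
extending $t$. Closed sets and Borel sets are reinterpreted from their
codes in larger models.

\begin{definition}
Let $Y\subseteq 2^\omega$. The forcing $\MM(Y)$ consists of the pairs
$(n,f)$ such that
\begin{itemize}
\item $n<\omega$ and $f$ is a finite partial function from $Y$ to
$\omega$;
\item if $y,y'\in\dom f$ and $y\res n=y'\res n$, then $f(y)=f(y')$.
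\end{itemize}
For $k\in\ran f$ put $U(n,f,k)=\bigcup\{[y\res n]:f(y)=k\}$. We let
$(n',f')\le(n,f)$ if $n'\ge n$, $f'\supseteq f$, and
$U(n',f',k)\subseteq U(n,f,k)$ for every $k\in\ran f$.

For a generic filter $H$, let $K_k$ be the intersection of the sets
$U(n,f,k)$ with $(n,f)\in H$ and $k\in\ran f$. If there is no such
condition, let $K_k=\emptyset$.
\end{definition}

\begin{fact}\label{step}
\begin{enumerate}
\item[(a)] $\MM(Y)$ is $\sigma$-centered.
\item[(b)] The compact sets $K_k$ are pairwise disjoint and cover $Y$.
\item[(c)] If a closed set $F$ of the ground model is disjoint from
$Y$, then $F$ is disjoint from every $K_k$.
\end{enumerate}
The disjointness in (b) and (c) persists in all further extensions.
\end{fact}

\begin{proof}
(a) Take finitely many conditions with the same $n$ and the same set
$\{(y\res n,f(y)):y\in\dom f\}$. The union of their functions gives a
common extension.

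(b) In any one condition, the sets $U(n,f,k)$ are pairwise disjoint. If
$y\in Y\setminus\dom f$, we can raise $n$ until it separates $y$ from
$\dom f$, and then give $y$ an unused value. So some $(n,f)\in H$ has
$f(y)=k$ for some $k$. Any other member $(n_1,f_1)$ of $H$ with
$k\in\ran f_1$ has a common extension with $(n,f)$, whence
$y\in U(n_1,f_1,k)$. Thus $y\in K_k$.

(c) If $k\in\ran f$, then $U(n',f,k)\cap F=\emptyset$ for large $n'$,
and $(n',f)\le(n,f)$.

In each case the disjointness is witnessed by a clopen set, so it is
absolute.
\end{proof}

From now on $\kappa$ is an uncountable regular cardinal with
$\kappa^{\aleph_0}=\kappa$. We also fix a set $C$ of cardinals with
$|C|\le\kappa$, least element $\kappa$, and a largest element $\lambda$
satisfying $\lambda^{\aleph_0}=\lambda$. For $\theta\in C$ the
\emph{block} $L_\theta$ is $\{\theta\}\times\theta$. The members of
$L=\bigcup_{\theta\in C}L_\theta$ are called \emph{labels}.

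A \emph{real name} over a forcing $P$ is a countable set
$\tau\subseteq P\times 2^{<\omega}$ such that
\[
\tau^G=\bigcup\{t:(q,t)\in\tau\text{ for some }q\in G\}
\]
is forced to belong to $2^\omega$. If $P$ is c.c.c., every name for a
member of $2^\omega$ is forced to equal a real name.

\begin{definition}\label{iteration}
Let $\langle\theta_\alpha:\alpha<\kappa\rangle$ list each member of $C$
cofinally often. We define a finite support iteration
$\langle\PP_\alpha:\alpha\le\kappa\rangle$ and put $\PP=\PP_\kappa$.
\begin{itemize}
\item $\PP_0$ consists of the finite partial functions from
$L\times\omega$ to $2$. It adds Cohen reals $x_i$, $i\in L$. Put
$X_\theta=\{x_i:i\in L_\theta\}$.
\item In $V[G_\alpha]$, let $Y_\alpha$ be the set of reals which lie
neither in $X_{\theta_\alpha}$ nor in any $K_{\beta,k}$ with
$\beta<\alpha$ and $\theta_\beta=\theta_\alpha$. The iterand is
$Q_\alpha=\MM(Y_\alpha)\times 2^{<\omega}$. Its first factor adds the
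sets $K_{\alpha,k}$, $k<\omega$, and its second adds a Cohen real.
\end{itemize}
We code the elements of the iterands by reals in a fixed absolute way.
A condition $p\in\PP_\alpha$ consists of some $p_*\in\PP_0$ and
finitely many entries $p(\beta)$, $\beta<\alpha$. Each $p(\beta)$ is a
real name over $\PP_\beta$ which is forced to code an element of
$Q_\beta$. The order is the usual one.
\end{definition}

By Fact~\ref{step}(a), $\PP$ is c.c.c. A real name is countable, so
every real of $V[G]$ lies in some $V[G_\alpha]$ with $\alpha<\kappa$.

\begin{definition}
Let $\Gamma$ be the group of permutations of $L$ that map every block
onto itself. For $\pi\in\Gamma$ we define, by recursion along the
iteration,
\[
(\pi p)_*(\pi(i),m)=p_*(i,m),\qquad (\pi p)(\beta)=\pi(p(\beta)),\qquad
\pi\tau=\{(\pi q,t):(q,t)\in\tau\}.
\]
By the same recursion, the \emph{support} $\supp p$ consists of the
labels occurring in $p_*$ together with the supports of all $p(\beta)$,
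and $\supp\tau=\bigcup\{\supp q:(q,t)\in\tau\}$.
\end{definition}

Supports are countable, and $(\pi\sigma)\tau=\pi(\sigma\tau)$. The
blocks are uncountable. Hence any injection between countable sets of
labels that keeps each label in its block extends to a member of
$\Gamma$.

\begin{lemma}\label{symmetry}
\begin{enumerate}
\item[(a)] Every $\pi\in\Gamma$ is an automorphism of $\PP$. For real
names $\tau_1,\dots,\tau_n$ and any formula $\psi$,
\[
q\Vdash\psi(\tau_1,\dots,\tau_n)\quad\text{iff}\quad
\pi q\Vdash\psi(\pi\tau_1,\dots,\pi\tau_n).
\]
\item[(b)] If $\tau$ is a condition or a real name, then $\pi\tau$
depends only on $\pi\res\supp\tau$, and
$\supp(\pi\tau)=\pi[\supp\tau]$.
\item[(c)] For $S\subseteq L$, at most $(|S|+\kappa)^{\aleph_0}$
conditions and real names have their support inside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction on $\alpha$ that $\pi$ is an automorphism of
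$\PP_\alpha$, and that for generic $G_\alpha$ the filters $G_\alpha$
and $\pi G_\alpha$ determine the same sets $X_\theta$ and the same
filters on $Q_\beta$, $\beta<\alpha$. For $\alpha=0$, the permutation
merely relabels the members of each $X_\theta$. Limit stages are
immediate because we take direct limits.

Assume the claim for $\alpha$. Then $V[\pi G_\alpha]=V[G_\alpha]$, and
the two filters determine the same $Y_\alpha$ and the same $Q_\alpha$.
Also $(\pi\tau)^{\pi G_\alpha}=\tau^{G_\alpha}$ for every real name
$\tau$. Therefore $\tau$ is forced to code an element of $Q_\alpha$ iff
$\pi\tau$ is. Likewise $q$ forces $\tau\le\tau'$ in $Q_\alpha$ iff
$\pi q$ forces $\pi\tau\le\pi\tau'$. So $\pi$ is an automorphism of
$\PP_{\alpha+1}$, and the filter induced on $Q_\alpha$ is unchanged.
The displayed equivalence follows from $V[\pi G]=V[G]$ and
$(\pi\tau)^{\pi G}=\tau^G$.

(b) and (c) follow by induction along the iteration. For (c), note that
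a condition is given by finitely many labels, ordinals below $\kappa$
and earlier real names, while a real name is a countable set of pairs.
\end{proof}

Taking $S=L$ in (c), we see that $\PP$ forces $2^{\aleph_0}=\lambda$.

\section{Basic facts on partitions and products of cardinals}\label{basic}

\begin{lemma}\label{zfc}
\begin{enumerate}
\item[(a)] $\aleph_1\in\spB$, and $2^{\aleph_0}$ is the largest member
of both $\spB$ and $\spC$.
\item[(b)] Both sets are closed under suprema of nonempty countable
subsets.
\item[(c)] Every member of $\spC$ is at least
$\operatorname{cov}(\mathcal M)$, the least number of meager sets that
cover $2^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are known; see \cite{Br1}. The first part of (a) is in
\cite{Hau}, and the second is clear.

(b) The space $2^\omega$ is the disjoint union of one point and the
sets $[0^n1]$. Put the $n$th partition on $[0^n1]$.

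(c) Take an uncountable partition into closed sets. Let $U$ be the
union of the basic open sets that meet only countably many pieces. Then
$U$ itself meets only countably many pieces, so
$R=2^\omega\setminus U$ is a nonempty compact set. Suppose a piece
contains $O\cap R$ for some basic open $O$. Then $O$ meets only
countably many pieces, so $O\cap R=\emptyset$. Hence every piece is
nowhere dense in $R$. It follows that $R$ is perfect and that there are
at least $\operatorname{cov}(\mathcal M)$ pieces.
\end{proof}

\begin{conclusion}\label{existence}
If $G$ is $\PP$-generic, then in $V[G]$ we have $C\subseteq\spC$, and
no member of $\spC$ is smaller than $\kappa$.
\end{conclusion}

\begin{proof}
Fix $\theta\in C$. Consider the singletons $\{x_i\}$, $i\in L_\theta$,
together with the nonempty sets $K_{\alpha,k}$ for which
$\theta_\alpha=\theta$. There are $\theta$ of these sets, since
$\theta\ge\kappa$. They are pairwise disjoint by
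Fact~\ref{step}(b),(c). Any real $y$ lies in some $V[G_\alpha]$ with
$\theta_\alpha=\theta$. Either $y$ is covered before stage $\alpha$, or
$y\in Y_\alpha\subseteq\bigcup_k K_{\alpha,k}$. So the sets form a
partition.

Fewer than $\kappa$ Borel codes lie in a single $V[G_\alpha]$, and
$V[G]$ contains a Cohen real over that model. So
$\operatorname{cov}(\mathcal M)\ge\kappa$, and Lemma~\ref{zfc}(c)
applies.
\end{proof}

The next property is the form in which the failure of the singular
cardinal hypothesis will be used.

\begin{definition}
For cardinals $\rho<\nu$, let $\Dir(\rho,\nu)$ say that there is a
strictly increasing sequence $\langle\kappa_m:m<\omega\rangle$ of
uncountable regular cardinals such that
\begin{itemize}
\item $\kappa_m^{\aleph_0}\le\rho$ for every $m$;
\item any $\nu$ functions in $\prod_m\kappa_m$ are eventually dominated
by a single function in $\prod_m\kappa_m$.
\end{itemize}
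\end{definition}

We quote the following theorems of Shelah \cite{Sh94}; see also
\cite{AM}.

\begin{fact}\label{pcf}
Let $a=\{\aleph_n:1\le n<\omega\}$. For a cardinal $\nu$, let $J_\nu$
be the ideal of those $b\subseteq a$ with every member of $\pcf b$ at
most $\nu$.
\begin{enumerate}
\item[(a)] If $2^{\aleph_0}<\aleph_\omega$, then
$\max\pcf a=\aleph_\omega^{\aleph_0}$.
\item[(b)] Any $\nu$ functions in $\prod a$ have a common upper bound
modulo $J_\nu$.
\item[(c)] There are sets $b_\chi\subseteq a$, $\chi\in\pcf a$, such
that each $J_\nu$ is generated by the $b_\chi$ with $\chi\le\nu$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{dir}
Assume CH. If
$\aleph_\omega\le\rho<\nu<\aleph_\omega^{\aleph_0}<\aleph_{\omega_1}$,
then $\Dir(\rho,\nu)$ holds.
\end{lemma}

\begin{proof}
The ideal $J_\nu$ contains the finite sets. It is proper by
Fact~\ref{pcf}(a). It is countably generated by Fact~\ref{pcf}(c),
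because there are only countably many infinite cardinals up to $\nu$.
So some infinite $b\subseteq a$ has finite intersection with every
member of $J_\nu$. Let $\langle\kappa_m:m<\omega\rangle$ enumerate $b$
increasingly. Eventual domination follows from Fact~\ref{pcf}(b). By CH
and Hausdorff's formula, $\kappa_m^{\aleph_0}=\kappa_m<\rho$.
\end{proof}

Our ground models are supplied by the following results.

\begin{fact}\label{ground}
\begin{enumerate}
\item[(a)] (Shelah \cite{Sh83}, extending Magidor \cite{Mag}.) Suppose
there is a supercompact cardinal and $\omega\le\beta<\omega_1$. Then in
some forcing extension $\aleph_\omega$ is a strong limit cardinal and
$2^{\aleph_\omega}=\aleph_{\beta+1}$.
\item[(b)] (Gitik \cite{Git}, building on work of Woodin.) For
$\beta=\omega+1$, such a model is consistent relative to a measurable
cardinal $\mu$ of Mitchell order $\mu^{++}$.
\end{enumerate}
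\end{fact}

In these models $\aleph_\omega^{\aleph_0}=\aleph_{\beta+1}$. We may add
CH by collapsing $2^{\aleph_0}$ to $\aleph_1$ with countable
conditions. This forcing has size less than $\aleph_\omega$ and adds no
countable sequences. So it changes neither the cardinals
$\aleph_\gamma$, $\gamma\ge\omega$, nor the value of
$\aleph_\omega^{\aleph_0}$.

\section{Possible numbers of pieces}\label{main}

\begin{theorem}\label{thm}
Suppose that
\begin{itemize}
\item $\kappa$ is an uncountable regular cardinal with
$\kappa^{\aleph_0}=\kappa$;
\item $C$ is a set of at most $\kappa$ cardinals, $\min C=\kappa$, and
the supremum of every nonempty subset of $C$ belongs to $C$;
\item $\lambda=\max C$ satisfies $\lambda^{\aleph_0}=\lambda$;
\item whenever $\nu\notin C$ is a cardinal with $\kappa<\nu<\lambda$,
the cardinal $\rho=\max(C\cap\nu)$ satisfies $\rho^{\aleph_0}=\rho$ or
$\Dir(\rho,\nu)$.
\end{itemize}
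Let $G$ be generic for the c.c.c.\ forcing $\PP$ of
Definition~\ref{iteration}. Then $2^{\aleph_0}=\lambda$ in $V[G]$, and
there the following are equivalent for every uncountable cardinal
$\nu$:
\begin{enumerate}
\item[(a)] $\nu\in C$;
\item[(b)] $2^\omega$ can be partitioned into $\nu$ nonempty compact
sets;
\item[(c)] $\nu\ge\kappa$ and $2^\omega$ can be partitioned into $\nu$
nonempty Borel sets.
\end{enumerate}
\end{theorem}

Before proving this, we derive the results announced in the
introduction. The alephs in (b) and (c) below are computed in the
extension.

\begin{conclusion}\label{char}
Suppose there is a supercompact cardinal. For a countable set $A$ of
nonzero countable ordinals, the following are equivalent:
\begin{enumerate}
\item[(a)] $1\in A$, the supremum of every nonempty subset of $A$
belongs to $A$, and $\max A$ is a successor ordinal;
\item[(b)] in some forcing extension,
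$\spB=\{\aleph_\alpha:\alpha\in A\}$;
\item[(c)] in some forcing extension,
$\spB=\spC=\{\aleph_\alpha:\alpha\in A\}$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Clearly (c) implies (b). Next, (b) implies (a) by
Lemma~\ref{zfc}(a),(b), since $2^{\aleph_0}$ has uncountable
cofinality.

Assume (a). If $\max A$ is finite, force CH. Otherwise use
Fact~\ref{ground}(a) and the remark after it to obtain CH together with
$\aleph_\omega^{\aleph_0}=\aleph_{\max A}$. In the resulting model put
$\kappa=\aleph_1$ and $C=\{\aleph_\alpha:\alpha\in A\}$. The first
three hypotheses of Theorem~\ref{thm} hold. For the fourth, if
$\rho<\aleph_\omega$ then $\rho^{\aleph_0}=\rho$, and otherwise
$\Dir(\rho,\nu)$ holds by Lemma~\ref{dir}. The theorem now gives (c).
\end{proof}

The same proof with Fact~\ref{ground}(b) and
$A=\{1,\omega,\omega+2\}$ gives:

\begin{conclusion}\label{example}
Relative to a measurable cardinal $\mu$ of Mitchell order $\mu^{++}$,
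it is consistent that $2^\omega$ can be partitioned into
$\aleph_\omega$ nonempty compact sets but not into $\aleph_{\omega+1}$
nonempty Borel sets.
\end{conclusion}

We turn to the proof of Theorem~\ref{thm}.
Conclusion~\ref{existence} shows that (a) implies (b) and that (b)
implies (c). Suppose towards a contradiction that $\nu\notin C$,
$\kappa<\nu<\lambda$, and some condition $p_0$ forces that there is a
partition into $\nu$ nonempty Borel sets. Write $B(c)$ for the Borel
set with code $c\in 2^\omega$. Choose real names $\dot c_\gamma$ and
$\dot y_\gamma$, $\gamma<\nu$, such that
\begin{equation}\label{assume}
p_0\Vdash\text{``$\langle B(\dot c_\gamma):\gamma<\nu\rangle$ is a
partition of $2^\omega$, and $\dot y_\gamma\in B(\dot c_\gamma)$ for
all $\gamma$''.}
\end{equation}
All further work takes place in $V$.

Let $\rho=\max(C\cap\nu)$. Call a label \emph{small} if its block has
size at most $\rho$, and \emph{large} otherwise. There are $\rho$ small
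labels. The block of a large label has more than $\nu$ elements.

\subsection{Isomorphism classes of names}

For each $\gamma<\nu$ fix an injection $s_\gamma:\omega\to L$ whose
range $T_\gamma$ includes the supports of $p_0$, $\dot c_\gamma$ and
$\dot y_\gamma$. The \emph{pattern} of a sequence of labels is the
sequence of the blocks in which they lie.

\begin{definition}
We write $\beta\cong\gamma$ if some $\pi\in\Gamma$ satisfies
$\pi\circ s_\beta=s_\gamma$ and $\pi\dot y_\beta=\dot y_\gamma$.

Two sequences $s,s':\omega\to L$ \emph{agree over} $T\subseteq L$ if
$s(n)=s'(n)$ whenever $s(n)\in T$ or $s'(n)\in T$.
\end{definition}

The relation $\cong$ is an equivalence relation. By
Lemma~\ref{symmetry}(b), if $\beta\cong\gamma$ then \emph{every}
$\pi\in\Gamma$ with $\pi\circ s_\beta=s_\gamma$ sends $\dot y_\beta$ to
$\dot y_\gamma$.

There are at most $\kappa$ classes. Indeed, there are at most
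$|C|^{\aleph_0}\le\kappa$ patterns. Fix one injective sequence $s$ of
each pattern. A permutation carrying $s_\gamma$ to $s$ carries
$\dot y_\gamma$ to a real name with support inside $\ran s$, and by
Lemma~\ref{symmetry}(c) there are at most $\kappa$ such names. Indices
that yield the same $s$ and the same name are equivalent. So we can fix
$t:\nu\to\kappa$ with $t(\beta)=t(\gamma)$ iff $\beta\cong\gamma$.

The contradiction will come from the following lemma.

\begin{lemma}\label{key}
There are $\alpha<\nu$ and an injection $s^*:\omega\to L$ with the same
pattern as $s_\alpha$ such that the following holds. For every
$\gamma<\nu$ there is $\beta\ne\gamma$ such that $\beta\cong\alpha$ and
the sequences $s^*$ and $s_\beta$ agree over $T_\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm} from Lemma~\ref{key}]
Take $\sigma\in\Gamma$ with $\sigma\circ s_\alpha=s^*$, and let
$\dot y^*=\sigma\dot y_\alpha$. This is a real name. So by
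(\ref{assume}) there are $q\le p_0$ and $\gamma<\nu$ with
\[
q\Vdash\dot y^*\in B(\dot c_\gamma).
\]
Let $\beta$ be given by the lemma for this $\gamma$. Consider the map
that fixes $T_\gamma$ pointwise and sends each $s^*(n)$ to
$s_\beta(n)$. It is well defined and injective, because $s^*$ and
$s_\beta$ agree over $T_\gamma$. It keeps labels in their blocks,
because the two patterns are equal. Extend it to some $\pi\in\Gamma$.

Then $\pi p_0=p_0$ and $\pi\dot c_\gamma=\dot c_\gamma$. Moreover
$\pi\sigma\circ s_\alpha=s_\beta$, so $\pi\dot y^*=\dot y_\beta$. By
Lemma~\ref{symmetry}(a), $\pi q\le p_0$ and
\[
\pi q\Vdash\dot y_\beta\in B(\dot c_\gamma).
\]
Since $\beta\ne\gamma$, this contradicts (\ref{assume}).
\end{proof}

\subsection{Roots}

We shall obtain $s^*$ from initial parts that are shared by many of the
$s_\beta$.

\begin{definition}
Let $\varepsilon<\kappa$ and $D\subseteq\omega$. A function $u:D\to L$
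is an \emph{$\varepsilon$-root} if there is an uncountable set
$E\subseteq\nu$ such that
\begin{itemize}
\item $t(\beta)=\varepsilon$ and $u\subseteq s_\beta$ for all
$\beta\in E$;
\item the sets $s_\beta[\omega\setminus D]$, $\beta\in E$, are pairwise
disjoint.
\end{itemize}
\end{definition}

Fix a sufficiently large regular cardinal $\Upsilon$. By a
\emph{model} we mean an elementary submodel $N$ of $H(\Upsilon)$ which
is closed under $\omega$-sequences, includes $\kappa$, and contains
$\langle s_\gamma:\gamma<\nu\rangle$ and $t$. If $\chi\ge\kappa$, any
subset of $H(\Upsilon)$ of size at most $\chi$ is included in a model
of size at most $\chi^{\aleph_0}$.

\begin{lemma}\label{root}
Let $N$ be a model, let $\alpha\in\nu\setminus N$, and put
$D=\{n:s_\alpha(n)\in N\}$. Then $s_\alpha\res D$ belongs to $N$ and is
a $t(\alpha)$-root.
\end{lemma}

\begin{proof}
The function $u=s_\alpha\res D$ is a countable subset of $N$, so
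$u\in N$. Also $t(\alpha)\in N$. Hence $N$ contains a set $E$ that is
maximal subject to the two displayed requirements, with
$\varepsilon=t(\alpha)$. If $E$ were countable, then $E\subseteq N$ and
$T_\beta\subseteq N$ for all $\beta\in E$. But $\alpha\notin N$, and
$s_\alpha[\omega\setminus D]$ is disjoint from $N$. So $\alpha$ could
be added to $E$, contradicting maximality.
\end{proof}

\begin{lemma}\label{complete}
Let $\alpha<\nu$, and let $v_0\subseteq v_1\subseteq\cdots$ be
$t(\alpha)$-roots with domains $D_0\subseteq D_1\subseteq\cdots$. Put
$v=\bigcup_m v_m$ and $D=\bigcup_m D_m$. Suppose that
\begin{enumerate}
\item[(i)] $s_\alpha(n)$ is large for every $n\in\omega\setminus D$;
\item[(ii)] for every $\gamma<\nu$ there is $m$ with
$v[D\setminus D_m]\cap T_\gamma=\emptyset$.
\end{enumerate}
Then Lemma~\ref{key} holds with this $\alpha$.
\end{lemma}

\begin{proof}
Each $v_m$ is a restriction of some $s_\beta$ with $\beta\cong\alpha$.
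So $v$ is injective, follows the pattern of $s_\alpha$, and takes its
values in $T=\bigcup_{\gamma<\nu}T_\gamma$. We have $|T|\le\nu$. By
(i), we can therefore extend $v$ to an injection $s^*:\omega\to L$ with
the pattern of $s_\alpha$ such that $s^*[\omega\setminus D]$ is
disjoint from $T$.

Given $\gamma$, take $m$ as in (ii). Then $s^*[\omega\setminus D_m]$ is
disjoint from $T_\gamma$. Let $E$ witness that $v_m$ is a
$t(\alpha)$-root. The countable set $T_\gamma$ meets only countably
many of the pairwise disjoint sets $s_\beta[\omega\setminus D_m]$,
$\beta\in E$. Choose $\beta\in E\setminus\{\gamma\}$ whose set it does
not meet. Now $s^*$ and $s_\beta$ coincide on $D_m$, and outside $D_m$
neither takes a value in $T_\gamma$. Thus they agree over $T_\gamma$.
\end{proof}

\subsection{Case 1: The small labels fit into one model}\label{one}

Suppose $\rho^{\aleph_0}=\rho$. There is a model $N$ of size $\rho$
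that contains every small label. Since $\rho<\nu$, we can pick
$\alpha\in\nu\setminus N$. Let $D$ be as in Lemma~\ref{root}, and put
$v_m=s_\alpha\res D$ for all $m$. Hypothesis (i) of
Lemma~\ref{complete} holds by the choice of $N$, and (ii) is trivial.
This proves Lemma~\ref{key} in the present case.

\subsection{Case 2: The small labels need a sequence of models}\label{two}

Suppose now that $\Dir(\rho,\nu)$ holds, witnessed by
$\langle\kappa_m:m<\omega\rangle$.

For every finite sequence $e$ of small labels, of length $m$ say,
choose a model $N_e$ of size at most $(\kappa+\kappa_m)^{\aleph_0}$
such that
\begin{itemize}
\item $\langle\kappa_l:l<\omega\rangle\in N_e$ and
$\kappa_m\cup\ran e\subseteq N_e$;
\item $N_{e\res l}\subseteq N_e$ for all $l<m$.
\end{itemize}
There are $\rho$ such sequences, and each model has size at most
$\rho$. So we can pick $\alpha<\nu$ that lies in none of them.

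Let $e^*$ be an $\omega$-sequence of small labels in which every small
member of $T_\alpha$ occurs. Put
\[
N_m=N_{e^*\res m},\qquad D_m=\{n:s_\alpha(n)\in N_m\},\qquad
u_m=s_\alpha\res D_m .
\]
By Lemma~\ref{root}, $u_m$ is a $t(\alpha)$-root and $u_m\in N_m$.
Every small member of $T_\alpha$ lies in some $N_m$, so hypothesis (i)
of Lemma~\ref{complete} holds for the sets $D_m$. The sequence
$\langle D_m:m<\omega\rangle$ belongs to $N_0$, since $N_0$ is closed
under $\omega$-sequences.

The roots $u_m$ need not satisfy (ii). We therefore build a tree of
other roots with the same domains, using a Cantor--Bendixson type
derivative.

\begin{lemma}\label{tree}
There are $t(\alpha)$-roots $v_\eta$, for $m<\omega$ and
$\eta\in\prod_{l<m}\kappa_l$, such that
\begin{enumerate}
\item[(a)] $\dom v_\eta=D_m$, and
$v_\eta\subseteq v_{\eta^\frown j}$ for all $j<\kappa_m$;
\item[(b)] the sets $v_{\eta^\frown j}[D_{m+1}\setminus D_m]$,
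$j<\kappa_m$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_0$ be the set of pairs $(m,u)$ such that $u$ is a
$t(\alpha)$-root with domain $D_m$. Given $R_\zeta$, let $R_{\zeta+1}$
consist of those $(m,u)\in R_\zeta$ for which there is a sequence
$\langle w_j:j<\kappa_m\rangle$ such that
\begin{itemize}
\item $u\subseteq w_j$ and $(m+1,w_j)\in R_\zeta$ for all $j$;
\item the sets $w_j[D_{m+1}\setminus D_m]$ are pairwise disjoint.
\end{itemize}
At limit stages take intersections. This decreasing sequence reaches a
fixed point $R_\infty$. It is definable from parameters in $N_0$. It
suffices to show that $(0,u_0)\in R_\infty$. We can then take
$v_\emptyset=u_0$ and choose the other $v_\eta$ recursively, keeping
$(m,v_\eta)\in R_\infty$.

Every pair $(m,u_m)$ belongs to $R_0$. If $(m,u_m)\notin R_\infty$, let
$\zeta_m$ be the ordinal with
$(m,u_m)\in R_{\zeta_m}\setminus R_{\zeta_m+1}$. Since $u_m\in N_m$,
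both $\zeta_m$ and $R_{\zeta_m}$ belong to $N_m$. We claim that then
\begin{equation}\label{descent}
(m+1,u_{m+1})\notin R_{\zeta_m}.
\end{equation}

Suppose (\ref{descent}) fails. If $D_{m+1}=D_m$, the constant sequence
$w_j=u_{m+1}$ shows that $(m,u_m)\in R_{\zeta_m+1}$, a contradiction.
So assume $D_{m+1}\ne D_m$. Choose in $N_m$ a maximal family $W$ of
functions $w\supseteq u_m$ such that $(m+1,w)\in R_{\zeta_m}$ and the
sets $w[D_{m+1}\setminus D_m]$ are pairwise disjoint. As
$(m,u_m)\notin R_{\zeta_m+1}$, we have $|W|<\kappa_m$. Because
$\kappa_m\subseteq N_m$, it follows that $W\subseteq N_m$. So all
values of members of $W$ lie in $N_m$. But
$u_{m+1}[D_{m+1}\setminus D_m]$ is nonempty and disjoint from $N_m$.
Hence $u_{m+1}$ is not in $W$ and could be added to it. This
contradiction proves (\ref{descent}).

By (\ref{descent}), whenever $\zeta_m$ is defined, $\zeta_{m+1}$ is
defined and smaller. There is no infinite decreasing sequence of
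ordinals, so $\zeta_0$ is undefined. That is, $(0,u_0)\in R_\infty$.
\end{proof}

It remains to choose a branch. Fix $\gamma<\nu$ and $m<\omega$. For
each $\eta\in\prod_{l<m}\kappa_l$, Lemma~\ref{tree}(b) shows that only
countably many $j<\kappa_m$ satisfy
\[
v_{\eta^\frown j}[D_{m+1}\setminus D_m]\cap T_\gamma\ne\emptyset .
\]
There are fewer than $\kappa_m$ sequences $\eta$, and $\kappa_m$ is
regular and uncountable. So all these $j$, for all $\eta$, lie below
some ordinal $f_\gamma(m)<\kappa_m$.

By $\Dir(\rho,\nu)$, there is $g\in\prod_m\kappa_m$ that eventually
dominates every $f_\gamma$, $\gamma<\nu$. Put $v_m=v_{g\res m}$. These
form an increasing sequence of $t(\alpha)$-roots with domains $D_m$.
For each $\gamma$ and all sufficiently large $m$ we have
$g(m)\ge f_\gamma(m)$, and hence
\[
v_{m+1}[D_{m+1}\setminus D_m]\cap T_\gamma=\emptyset .
\]
This is hypothesis (ii) of Lemma~\ref{complete}. Lemma~\ref{key}
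follows, and the proof of Theorem~\ref{thm} is complete. \qed

\section{Remarks}\label{remarks}

The proof used only one thing about the pieces: each is defined from
countably many labels. So Theorem~\ref{thm}(c) may be widened to
partitions into sets definable from a real and an ordinal, and in
particular into projective sets. Let $\dot c_\gamma$ name the real
parameter of the $\gamma$th piece. Add to $T_\gamma$ the supports of a
maximal antichain below $p_0$ that decides its formula and its ordinal.
In the final argument take $q$ below a member of this antichain. The
permutation $\pi$ fixes that member, and the same contradiction
results.

Under GCH the last hypothesis of Theorem~\ref{thm} amounts to
(\ref{succ}), and we recover Brian's result from \cite{Br1}. For closed
partitions the least element need not be $\aleph_1$. In the ground
models used for Conclusion~\ref{char} we may take $\kappa=\aleph_n$ for
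any $n\ge1$. Thus $\spC$ can be $\{\aleph_\alpha:\alpha\in A\}$
whenever $A$ is a countable set of nonzero countable ordinals which is
closed under suprema, has a finite minimum, and has a successor
maximum.

Some large cardinal hypothesis is unavoidable in
Conclusion~\ref{example}, because its conclusion implies that
$0^\dagger$ exists \cite{Br2}. We have not determined the exact
consistency strength. In our model the cofinality of
$([\aleph_\omega]^{\aleph_0},\subseteq)$ is $\aleph_{\omega+2}$. We do
not know whether $\spB$ can contain $\aleph_\omega$ and omit
$\aleph_{\omega+1}$ when that cofinality is $\aleph_{\omega+1}$. This
question stands in the way of extending Conclusion~\ref{char} to all
values of the continuum. The gaps that our method opens above a
cardinal $\mu$ of countable cofinality end at $\mu^{\aleph_0}$ as
computed in the ground model, and pcf theory bounds that number.

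\end{document}
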